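\documentclass[reqno,10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[a4paper,margin=1.5in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SIGMA}{\boldsymbol\Sigma}
\newcommand{\PI}{\boldsymbol\Pi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\setlist[enumerate]{label={\upshape(\arabic*)},leftmargin=2pc}

\title[Uniformization and internal absoluteness: a short proof]{A Short Proof of the Equivalence of Uniformization and Internal Absoluteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $I$ be a $\sigma$-ideal whose forcing $\PP_I$ is proper. M\"uller and Schlicht showed that three principles are equivalent, level by level in the projective hierarchy: internal absoluteness for $\PP_I$, uniformization up to $I$, and the conjunction of $I$-measurability with $1$-step absoluteness. We prove their theorem in full by a single cycle of short implications. The saving comes from a direct passage from the third principle to uniformization, which uses measurability once and absoluteness once.
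\end{abstract}

\maketitle

\section{Introduction}

Regularity properties of projective sets often correspond to absoluteness for an associated forcing. The model case is Bagaria's theorem that all $\boldsymbol\Delta^1_2$ sets have the Baire property exactly when $\Sigma^1_3$ statements are absolute for Cohen forcing \cite{Ba91}. Ikegami extended it to a large class of tree forcings \cite{Ik10}. Drucker gave a version for all proper idealized forcings and added another equivalent, namely that total $\SIGMA^1_2$ relations can be uniformized by Borel functions on positive sets \cite[Theorem 3.2]{Dr16}.

Uniformization of this kind goes back to Solovay \cite{So70}. It was linked with generic absoluteness by Woodin \cite{Wo82} and studied for general ideals by Zapletal \cite{Za08}. M\"uller and Schlicht \cite{MS23} found equivalences that hold at every projective level, and our purpose is to simplify their proof.

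Throughout, $X$ is a Polish space and $I$ is a $\sigma$-ideal of Borel subsets of $X$ that contains the singletons but not $X$. A \emph{condition} is a Borel set outside $I$, and $\PP_I$ is the set of conditions, preordered by inclusion modulo $I$. For $R\subseteq X\times X$, we write $p[R]$ for the projection of $R$ to the first coordinate.

\begin{definition}
A condition $B$ \emph{solves} a relation $R\subseteq X\times X$ if either $B\cap p[R]=\emptyset$, or some Borel function $f\colon B\to X$ satisfies $(x,f(x))\in R$ for all $x\in B$. For a pointclass $\Gamma$, \emph{$\Gamma$-uniformization up to $I$} says that for each $R\in\Gamma$, every condition contains a condition that solves $R$.
\end{definition}

Two forms of absoluteness are involved. \emph{$1$-step $\Sigma^1_n$ $\PP_I$-absoluteness} says that $V$ agrees with all its $\PP_I$-generic extensions on $\Sigma^1_n$ sentences with real parameters from $V$. If no level is mentioned, this is required for all $n$. \emph{Internal} absoluteness compares $V$ with the generic extensions of countable elementary submodels instead (see Definition \ref{def:internal}). The relevant regularity property is the following.

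\begin{definition}[see \cite{Kh12}]
A set $S\subseteq X$ is \emph{$I$-measurable} if every condition contains a condition that is included in $S$ or disjoint from $S$.
\end{definition}

\begin{theorem}[M\"uller and Schlicht {\cite[Theorem 1.3]{MS23}}]\label{thm:main}
If $\PP_I$ is proper, then the following are equivalent:
\begin{enumerate}
\item Internal projective $\PP_I$-absoluteness.
\item Projective uniformization up to $I$.
\item $1$-step $\PP_I$-absoluteness together with $I$-measurability of every projective set.
\end{enumerate}
\end{theorem}

We prove the stronger level-by-level form \cite[Theorem 4.2]{MS23}, stated below as Theorem \ref{thm:levels}. The original proof shows separately that each of the other two principles is equivalent to internal absoluteness. Its longest part derives internal absoluteness from measurability and $1$-step absoluteness. We avoid that part by deriving uniformization instead. The point is to choose the uniformizing function first, by forcing, and to apply measurability afterwards. This yields a condition on which the function works everywhere or nowhere, and absoluteness supplies one point at which it works.

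Sections \ref{sec:unif} and \ref{sec:internal} fix conventions and recall the Tarski--Vaught test. The proof is in Section \ref{sec:proof} and uses no result of \cite{MS23}. In the final part we say which steps come from earlier work, look at the lowest levels, and recall a question.

\section{Uniformization}\label{sec:unif}

Since $X$ is uncountable, it is Borel isomorphic to $2^\omega$ \cite[Theorem 15.6]{Ke95}. Borel isomorphisms preserve $\SIGMA^1_k$ and $\PI^1_k$ for $k\geq1$, so we take $X=2^\omega$ and call its elements \emph{reals}. Any of the usual meanings of $\PI^1_0$ may be adopted, as we only use $\PI^1_0\subseteq\SIGMA^1_1$. Formulas may have real parameters, and they are evaluated in $V$ unless another model is named.

We identify Borel sets with reals coding them. All Borel functions are taken to be total, by extending them with a constant value. Such a function $f$ is coded by a sequence of codes for the sets $\{u\mid f(u)(k)=1\}$, $k\in\omega$. The statements $v\in B$ and $w=f(v)$ have both $\Sigma^1_1$ and $\Pi^1_1$ definitions from the codes, and are absolute for transitive models of $\ZFC^-$. Hence, for $k\geq 1$, substituting a Borel function into a $\Sigma^1_k$ or $\Pi^1_k$ formula does not raise its complexity.

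With these conventions, a condition $B$ solves the relation defined by $\varphi(v,w)$ if and only if one of the formulas
\begin{equation}\label{eq:solve}
\neg\exists w\,\varphi(v,w),\qquad\qquad \varphi(v,f(v))\quad\text{for a Borel function $f$}
\tag{$\dagger$}
\end{equation}
holds at every point $v$ of $B$.

\section{Internal Absoluteness}\label{sec:internal}

A transitive model $N$ of $\ZFC^-$ is \emph{$\Sigma^1_n$-correct} if it agrees with $V$ on all $\Sigma^1_n$ sentences with parameters in $N$. It then agrees with $V$ on $\Pi^1_n$ sentences too. By Mostowski's absoluteness theorem, every such $N$ is $\Sigma^1_1$-correct (see \cite[Theorem 25.4]{Je03}). For a countable $M\prec H_\theta$, a bar denotes the image under the transitive collapse of $M$.

\begin{definition}[{\cite[Definition 3.1]{MS23}}]\label{def:internal}
Let $\PP$ be a forcing. \emph{Internal $\Sigma^1_n$ $\PP$-absoluteness} says that for all large enough regular $\theta$, there are club many countable $M\prec H_\theta$ with $\PP\in M$ such that $\bar M[g]$ is $\Sigma^1_n$-correct whenever $g\in V$ is $\bar\PP$-generic over $\bar M$. \emph{Internal projective $\PP$-absoluteness} asks in the same way for $\Sigma^1_n$-correctness for all $n$ at once.
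\end{definition}

We verify correctness by the Tarski--Vaught test, in the following form.

\begin{lemma}\label{lem:TV}
Let $n\geq1$ and let $N$ be a transitive model of $\ZFC^-$. Suppose that for every parameter-free $\Pi^1_k$ formula $\varphi$ with $1\leq k<n$ and every real $a\in N$,
\[
\exists w\,\varphi(a,w)\ \Longrightarrow\ \exists w\in N\ \varphi(a,w).
\]
Then $N$ is $\Sigma^1_n$-correct.
\end{lemma}

\begin{proof}
Use induction, starting from Mostowski's theorem. If $N$ is $\Sigma^1_k$-correct, then the right-hand side is equivalent to $N\models\exists w\,\varphi(a,w)$. Since the displayed implication trivially reverses, $N$ is $\Sigma^1_{k+1}$-correct.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Assume that $\PP=\PP_I$ is proper. If $B\leq A$, then $B\cap A$ is a condition equivalent to $B$, so we can always strengthen conditions by passing to subsets. We use two basic facts of idealized forcing.

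\begin{fact}[{\cite[Proposition 2.1.2]{Za08}}]\label{fact:real}
There is a canonical name $\dot x$ for a real such that for each generic filter $G$ and each Borel set $B$ coded in $V$, we have $B\in G$ if and only if $\dot x^G\in B$.
\end{fact}

By a \emph{submodel} we mean a countable $M\prec H_\theta$ with $\PP\in M$, where $\theta$ is a large enough regular cardinal. The collapse does not move codes, so $\bar\PP=\PP\cap M$, and a filter $g$ on $\bar\PP$ is generic over $\bar M$ exactly when it meets every dense subset of $\PP$ that lies in $M$. By Fact \ref{fact:real} in $\bar M$, such a filter has the form $\{B\in\PP\cap M\mid x\in B\}$, where $x$ is its generic real. We call the reals arising in this way \emph{$M$-generic} and write $\bar M[x]$ for $\bar M[g]$.

\begin{fact}[{\cite[Proposition 2.2.2]{Za08}}]\label{fact:proper}
If $M$ is a submodel and $A\in\PP\cap M$, then the set of $M$-generic reals in $A$ is a condition.
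\end{fact}

These facts yield the standard Borel reading of names \cite[Proposition 2.3.1]{Za08}, whose proof we recall.

\begin{lemma}\label{lem:reading}
Every real in a $\PP$-generic extension $V[G]$ equals $f(\dot x^G)$ for some Borel function $f\in V$. If $M$ is a submodel and $x$ is $M$-generic, then every real in $\bar M[x]$ equals $f(x)$ for some Borel function $f\in M$.
\end{lemma}

\begin{proof}
Given a condition $A$ and a name $\tau$ for a real, take a submodel $M$ containing both, and let $B$ be the condition consisting of the $M$-generic reals in $A$. Put $f(u)(k)=1$ if and only if $u$ lies in some $C\in\PP\cap M$ that forces $\tau(k)=1$. For each $k$, the countably many conditions in $M$ that decide $\tau(k)$ cover $B$. This remains true in $V[G]$, so if $B\in G$, then one of them is in $G$. Hence $B\Vdash\tau=f(\dot x)$. The second assertion follows from the first by elementarity.
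\end{proof}

\begin{theorem}[{\cite[Theorem 4.2]{MS23}}]\label{thm:levels}
If $\PP_I$ is proper and $n\geq1$, then the following are equivalent:
\begin{enumerate}
\item\label{it:int} Internal $\Sigma^1_n$ $\PP_I$-absoluteness.
\item\label{it:sigma} $\SIGMA^1_n$-uniformization up to $I$.
\item\label{it:pi} $\PI^1_{n-1}$-uniformization up to $I$.
\item\label{it:meas} $1$-step $\Sigma^1_{n+1}$ $\PP_I$-absoluteness together with $I$-measurability of every $\SIGMA^1_n$ set.
\end{enumerate}
\end{theorem}

\begin{proof}
\ref{it:meas} $\Rightarrow$ \ref{it:sigma}:
Let $A$ be a condition and let $R$ be defined by a $\Sigma^1_n$ formula $\varphi(v,w)$. By Lemma \ref{lem:reading}, in every generic extension the generic real satisfies one of the formulas \eqref{eq:solve}, with $f\in V$. So after shrinking $A$, we have $A\Vdash\psi(\dot x)$ for one such formula $\psi$. As $\psi$ is $\Pi^1_n$ or $\Sigma^1_n$, measurability gives a condition $B\subseteq A$ on which $\psi$ has constant truth value. Now $B$ forces the $\Sigma^1_{n+1}$ sentence $\exists v\in B\ \psi(v)$, with witness $\dot x$. By absoluteness, $\psi$ holds at some point of $B$ in $V$, and therefore at all of them. Thus $B$ solves $R$.

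\smallskip
\ref{it:sigma} $\Rightarrow$ \ref{it:pi}: We have $\PI^1_{n-1}\subseteq\SIGMA^1_n$.

\smallskip
\ref{it:pi} $\Rightarrow$ \ref{it:int}:
Let $M$ be any submodel and let $x$ be $M$-generic. We apply Lemma \ref{lem:TV} to $\bar M[x]$. Suppose that $\exists w\,\varphi(a,w)$ holds, with $\varphi$ and $a$ as in that lemma. By Lemma \ref{lem:reading}, $a=f(x)$ for a Borel function $f\in M$. The relation
\[
R=\{(u,w)\mid\varphi(f(u),w)\}
\]
is $\PI^1_{n-1}$ and lies in $M$. So the conditions that solve $R$ form a dense set in $M$, and $x$ belongs to one such condition $B\in M$. Since $x\in B\cap p[R]$, some Borel function $h$ uniformizes $R$ on $B$, and by elementarity we can take $h\in M$. Then $h(x)\in\bar M[x]$ and $\varphi(a,h(x))$ holds.

\smallskip
\ref{it:int} $\Rightarrow$ \ref{it:meas}:
Both parts of \ref{it:meas} follow from one statement about $\Sigma^1_{n+1}$ formulas $\psi(v)$:
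\begin{equation}\label{eq:star}
\text{If $A\Vdash\psi(\dot x)$, then $\psi$ holds at every point of some condition $B\subseteq A$.}
\tag{$*$}
\end{equation}
To prove \eqref{eq:star}, take a submodel $M$ as in \ref{it:int} that contains $A$ and the parameters of $\psi$. The set $B$ of $M$-generic reals in $A$ is a condition by Fact \ref{fact:proper}. For $x\in B$, elementarity and the forcing theorem give $\bar M[x]\models\psi(x)$. As $\bar M[x]$ is correct for $\Pi^1_n$ sentences, its witness for $\psi(x)$ is also a witness in $V$.

If $\varphi$ is $\Sigma^1_n$, then every condition contains one that forces $\varphi(\dot x)$ or $\neg\varphi(\dot x)$, so \eqref{eq:star} gives measurability. If $v$ does not occur in $\psi$, then \eqref{eq:star} says that $\Sigma^1_{n+1}$ sentences pass down from generic extensions to $V$. In particular $\Pi^1_n$ sentences pass up, and hence so do $\Sigma^1_{n+1}$ sentences, with the same witness.
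\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A countable intersection of clubs is a club. So the three statements of Theorem \ref{thm:main} say that \ref{it:int}, \ref{it:sigma} and \ref{it:meas} of Theorem \ref{thm:levels}, respectively, hold for all $n$.
\end{proof}

\section{Comparison and examples}

\subsection{Earlier proofs}

The argument in \cite[Section 4]{MS23} consists of two loops, \ref{it:int} $\Rightarrow$ \ref{it:sigma} $\Rightarrow$ \ref{it:pi} $\Rightarrow$ \ref{it:int} and \ref{it:int} $\Rightarrow$ \ref{it:meas} $\Rightarrow$ \ref{it:int}. It relies on Facts \ref{fact:real} and \ref{fact:proper} and quotes a version of Lemma \ref{lem:reading} for countable nice names, so we have assumed no additional background. Its step \ref{it:meas} $\Rightarrow$ \ref{it:int} introduces decisive conditions, proves two claims about them, and transfers the resulting forcing statements between $V$, $\bar M$ and $\bar M[x]$. The first paragraph of our proof replaces both that step and \ref{it:int} $\Rightarrow$ \ref{it:sigma}.

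The individual ingredients have precedents. The density argument in \ref{it:pi} $\Rightarrow$ \ref{it:int} is that of \cite[Lemma 4.1]{MS23}, phrased as a Tarski--Vaught test. Passing to the set of $M$-generic reals, as in \eqref{eq:star}, is a basic method of \cite{Za08} that is also used in \cite{Dr16,MS23}. Here it gives the two halves of \ref{it:meas} together. Absoluteness is applied to a sentence of the form $\exists v\in B\ \psi(v)$ in the second of the two claims just mentioned. Finally, Drucker \cite[Theorem 3.2]{Dr16} obtains uniformization of total $\SIGMA^1_2$ relations by reading a name for a witness as a Borel function. He checks that the function works by $\Pi^1_1$ absoluteness for countable models. Making this check by measurability and $1$-step absoluteness is what allows arbitrary $n$.

\subsection{The first two levels}

For $n=1$, statement \ref{it:int} follows from Mostowski's theorem. Thus all four statements hold for every proper $\PP_I$, and in particular analytic sets are $I$-measurable.

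Now let $n\geq2$ and suppose that $R$ is $\PI^1_{n-1}$ with $p[R]=X$. Under $1$-step $\Sigma^1_{n+1}$ absoluteness, $R$ stays total in generic extensions. The formula $\psi$ in the proof of \ref{it:meas} $\Rightarrow$ \ref{it:sigma} is then of the second kind in \eqref{eq:solve}, so measurability is needed only for $\PI^1_{n-1}$ sets. For $n=2$ this is automatic by the previous paragraph, and we recover Drucker's implication from $\Sigma^1_3$ absoluteness to uniformization of total $\PI^1_1$ relations.

\section{Open questions}

In the proof of \ref{it:meas} $\Rightarrow$ \ref{it:sigma}, absoluteness serves only to find one point of $B$ that satisfies $\psi$. For the meager ideal, we do not know whether this can be done from measurability of all projective sets alone. By Theorem \ref{thm:main}, the second question in \cite[Section 6]{MS23} amounts to the following.

\begin{question}[M\"uller and Schlicht]
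If every projective set has the Baire property, must $1$-step absoluteness hold for Cohen forcing?
\end{question}

\end{document}
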